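# Sharp Error Exponents and Provable Training for Variational Autoregressive Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove error bounds for the simplest variational autoregressive network, which has a single layer. For every Ising model, at every temperature and in every order of the spins, its best variational free energy is accurate to sixth order in the spectrum of the coupling matrix, up to a logarithm. On the $d$-dimensional hypercubic lattice the error per site is $O(d^{-3})$, including at criticality and with frustration, whereas naïve mean-field and Bethe theory can err by $d^{-1}$ and $d^{-2}$. For zero-field models at high temperature, projected policy-gradient training converges in polynomially many steps, from any admissible start, to an error of eighth order. Matching lower bounds show that both exponents are optimal.

---

An Ising model gives the spins $s\in\{\pm1\}^N$ the Boltzmann weights

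$$p(s)=\frac{e^{-\beta E(s)}}{Z},\qquad -\beta E(s)=\tfrac12 s^{\top}Js+h\cdot s. \tag{1}$$

Here $J$ is symmetric with zero diagonal, and $\beta$ is absorbed into $J$ and $h$. Every normalized trial distribution $q$ bounds the free energy $F=-\beta^{-1}\ln Z$ from above by $F_q=\mathbb E_q[E+\beta^{-1}\ln q]$. We call the error

$$\beta(F_q-F)=D_{\rm KL}(q\,\|\,p) \tag{2}$$

the *gap* of $q$.

For product distributions, that is, for naïve mean-field theory (NMF), there is a general theory of the gap [1,2]. Eldan bounded it by $C(N\|J\|_\alpha)^{\alpha/(\alpha+1)}$ for $\alpha\ge1$ [3], and Augeri by $C\sqrt{N\,\mathrm{Tr}J^2}$ [4]. Throughout, $C$ and $c$ are positive absolute constants and $\|\cdot\|_\alpha$ is the Schatten norm. Thus $\|\cdot\|_2$ is the Frobenius norm and $\|\cdot\|_\infty$ is the operator norm.

Wu, Wang, and Zhang [5] replaced product distributions by variational autoregressive networks (VAN) trained with the policy gradient. Their experiments showed that even one layer can outperform NMF and the Bethe approximation. Analytical studies have since treated the Curie–Weiss model [6,7], derived architectures from the Hamiltonian [8], and expanded lattice conditionals in $\tanh\beta$ [9]. Training has also been analyzed for restricted Boltzmann machines [10]. To our knowledge, no general bound explains the advantage of VAN, and its training has not been proved to converge for general couplings.

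In this Letter we give both guarantees for the one-layer network, with optimal exponents. The proofs are in the appendices.

***One-layer networks at all temperatures.*** Fix any order of the spins. A one-layer VAN is the distribution

$$q(s)=\prod_{i=1}^N\frac{e^{s_i\ell_i}}{2\cosh \ell_i},\qquad \ell=b+Ws, \tag{3}$$

with $W$ strictly lower triangular. Drawing a sample and evaluating its probability take $O(N^2)$ operations. For $b=0$ this is the network with $N(N-1)/2$ parameters used in Ref. [5].

**Theorem 1.** *Let $J$ have eigenvalues $\lambda_1,\dots,\lambda_N$, of which $r$ exceed $1/4$. For every $h$ and every order of the spins, there is a one-layer VAN with*

$$D_{\rm KL}(q\|p)\le C\sum_{k}\min(\lambda_k^6,|\lambda_k|)+\frac r2\ln\Big(1+\frac Nr\Big). \tag{4}$$

*The last term is zero if $r=0$. If $h=0$, one can take $b=0$.*

We have $r\le4^\alpha\,\mathrm{Tr}J^\alpha$ for even $\alpha$, and $\ln(1+x)\le\sqrt x$. With $t=\mathrm{Tr}J^6$, Eq. (4) therefore gives

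$$D_{\rm KL}(q\|p)\le C\min\Big\{t\ln(2+N/t),\ \sqrt{N\,\mathrm{Tr}J^{12}},\ \sqrt{N\,\mathrm{Tr}J^{2}}\Big\}. \tag{5}$$

The last entry is Augeri's bound for NMF. One autoregressive layer replaces the second spectral moment in it by the twelfth.

The construction starts from a magnetization vector $m$ and the matrix $D=\mathrm{diag}(1-m_i^2)$. The network acts approximately as an Ising model with off-diagonal couplings $W+W^\top-W^\top DW$. We choose $W$ so that these match the small-eigenvalue part of $J$, and we choose $b$ so that the magnetization is exactly $m$. The remaining many-spin interactions are of third order, and they enter the gap squared.

***Training by policy gradient.*** Now take $h=b=0$, as in the one-layer experiments of Ref. [5]. Let $\mathcal W$ be the convex set of strictly lower triangular matrices with $\|W\|_\infty\le\eta$, and let $\Pi_{\mathcal W}$ be the Frobenius projection onto it. Put $R=\beta E+\ln q_W$.

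At each step we draw $2n$ independent samples $s^a,\tilde s^a$ from the current network. We then make the REINFORCE update [11]

$$W\leftarrow\Pi_{\mathcal W}(W-\gamma\hat g),\qquad 
\hat g=\frac1n\sum_{a=1}^n\big[R(s^a)-R(\tilde s^a)\big]\nabla_W\ln q_W(s^a). \tag{6}$$

The second sample serves as a baseline. No samples from $p$ and no annealing are used.

**Theorem 2.** *There are absolute constants $\eta,c,C>0$ such that the following holds whenever $h=0$ and $\|J\|_\infty\le1/4$. Take any order of the spins, any $n\ge1$, and $\gamma=cn/(n+N^2)$. From any $W_0\in\mathcal W$, after $T$ steps of (6),*

$$\mathbb E\,D_{\rm KL}(q_{W_T}\|p)\le C\,\mathrm{Tr}J^8+CNe^{-\gamma T/2}. \tag{7}$$

*Moreover, every stationary point of $F_q$ constrained to $\mathcal W$ has gap at most $C\,\mathrm{Tr}J^8$.*

With $n=N^2$, the second term in (7) falls below $\varepsilon$ in $O(\ln(N/\varepsilon))$ steps.

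***Optimality of the exponents.*** Neither larger weights nor a better order of the spins can improve these exponents.

**Theorem 3.** *Consider $n$ disjoint cliques with coupling $\epsilon$ on every edge, where $0<\epsilon\le c$ and $n\ge C$. Every one-layer VAN, in every order and with arbitrary $W$ and $b$, satisfies*

*(a) $D_{\rm KL}(q\|p)\ge c\,\mathrm{Tr}J^6$ for cliques of four spins in the field $h_i=1$;*

*(b) $D_{\rm KL}(q\|p)\ge c\,\mathrm{Tr}J^8$ for cliques of five spins in zero field.*

These extensive lower bounds match Theorems 1 and 2 up to constant factors.

***Applications.*** Consider first the periodic hypercubic lattice in dimension $d\ge2$, with side at least 13 and nearest-neighbor couplings $|J_{ij}|\le\beta/2d$. The signs and fields are arbitrary. At most $(2k-1)!!\,(2d)^k$ closed walks of length $2k\le12$ start at a given site, so $\mathrm{Tr}J^{2k}\le CN\beta^{2k}d^{-k}$. By (5), the best one-layer VAN has

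$$\beta(F_q-F)/N\le C\beta^6d^{-3}. \tag{8}$$

This holds for every $\beta$, uniformly in the volume.

For comparison, take the zero-field ferromagnet with coupling $K=\beta/2d$ and $\beta<1$. Here NMF gives $\ln Z\approx N\ln2$, and the Bethe approximation adds $Nd\ln\cosh K$. Keep only one edge and the $2(d-1)$ paths of length three that join its ends. Griffiths' inequality then gives

$$\langle s_is_j\rangle\ge\tanh\!\big[K+2(d-1)\,\mathrm{artanh}(\tanh^3K)\big]\ge\tanh K+c\,dK^3 .$$

Integrating over $K$ shows that $\ln Z$ exceeds the Bethe value by at least $cNd^2K^4$. Since $\|J\|_\infty\le\beta$, Theorem 2 also applies when $\beta\le1/4$. The results are collected below.

| Method | Error in $\ln Z/N$ | Range |
|---|---|---|
| NMF | $\ge c\beta^2d^{-1}$ | zero-field ferromagnet, $\beta<1$ |
| Bethe | $\ge c\beta^4d^{-2}$ | zero-field ferromagnet, $\beta<1$ |
| Best one-layer VAN | $\le C\beta^6d^{-3}$ | all signs, fields and $\beta$ |
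| VAN trained by (6), $T\to\infty$ | $\le C\beta^8d^{-4}$ in expectation | all signs, $h=0$, $\beta\le1/4$ |

Next consider the Sherrington–Kirkpatrick (SK) model at $\beta<1/8$. There $\|J\|_\infty\to2\beta$, so with high probability over the couplings, training reaches an expected gap $O(\beta^8N)$. The NMF gap is $(\beta^2/4+o(1))N$. The Bethe value is asymptotically exact in this case, but it is not in general a bound on $F$.

***Outlooks.*** Our constants are not optimized, and the theorems determine orders of accuracy. They give no useful numerical bound for the critical square lattice or the glassy SK phase. We do not know whether the logarithm in (4) is necessary.

Outside the range of Theorem 2, we give no efficient way to find the vector $m$ of Theorem 1. Within that range, Markov chains also sample efficiently [12,13], and such algorithms extend to a bounded number of large eigenvalues [14]. Unlike a VAN, they do not supply a closed-form normalized probability for each sample. Natural next questions are training through a phase transition and the exponent gained by each hidden layer.

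---

## Appendix A: Fluctuations of autoregressive networks

Write $\partial_kf=\frac12(f|_{s_k=1}-f|_{s_k=-1})$. Let $\partial f$ be the vector of these derivatives and $\partial^2f=(\partial_k\partial_lf)_{kl}$, which has zero diagonal. For a matrix $X$, let $X^\circ$ be $X$ with its diagonal deleted, and let $\Delta X$ be its strictly lower triangular part.

We use two published results. The first is Macaev's theorem [15]: there is an absolute $\kappa\ge1$ such that

$$\|\Delta X\|_\alpha\le\kappa\|X\|_\alpha\qquad(\alpha=6,8). \tag{A1}$$

The second is the modified log-Sobolev inequality of Anari *et al.* [13]. Let $\nu\propto e^{s^\top As/2+u\cdot s}$, with $A$ symmetric, $\|A\|_\infty\le1/4$, and $u$ arbitrary. Then for $f>0$,

$$\mathrm{Ent}_\nu f\le C\sum_k\mathbb E_\nu\mathrm{Cov}_k(f,\ln f),$$

where $\mathrm{Cov}_k$ is conditional on all spins except $s_k$. For $f=q/\nu$ the $k$th term equals $\mathbb E_q[(\tanh x-\tanh y)(x-y)]$, with $x=\partial_k\ln q$ and $y=\partial_k\ln\nu$. Hence

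$$D_{\rm KL}(q\|\nu)\le C\,\mathbb E_q|\partial\ln(q/\nu)|^2. \tag{A2}$$

From now on $0<\eta\le1/(4\kappa)$. The constants in Lemmas 1–3 do not depend on $\eta$. For the network (3), put $\mu_j=\tanh\ell_j$, $\xi_j=s_j-\mu_j$, and $\Gamma_{jk}=\partial_k\mu_j$. Under $q$, the $\xi_j$ are martingale differences with conditional variances $1-\mu_j^2$.

**Lemma 1.** *For $W\in\mathcal W$ and any $b$, we have $\|\Gamma\|_\infty\le\eta+\eta^2$, and every function $f$ satisfies*

$$\mathrm{Var}_qf\le4\,\mathbb E_q|\partial f|^2. \tag{A3}$$

*Proof.* Taylor's formula and $|\tanh''|\le1$ give $|\Gamma_{jk}-(1-\mu_j^2)W_{jk}|\le W_{jk}^2$. Every row and column sum of $(W_{jk}^2)$ is at most $\eta^2$. Schur's test gives the bound on $\Gamma$.

Expand $f-\mathbb Ef=\sum_j\xi_jg_j$, where $g_j=\partial_j\mathbb E[f|s_{\le j}]$ depends only on $s_{<j}$. Then $\mathrm{Var}f\le\mathbb E|g|^2$.

Fix $k$ and $s_{\le k}$. Let $\mathbb E'$ generate the later spins as if $s_k$ had been reversed, while integrands are still evaluated at the original $s_k$. For $j>k$, the conditional mean of $\xi_j$ under $\mathbb E'$ is $-2s_k\Gamma_{jk}$. Hence

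$$\mathbb E'f=\mathbb E[f|s_{\le k}]-2s_k\,\mathbb E'(\Gamma^\top g)_k .$$

Reversing $s_k$ in the integrand as well gives

$$\mathbb E'[f-2s_k\partial_kf]=\mathbb E[f|s_{\le k}]-2s_kg_k .$$

Subtracting, we find $g_k=\mathbb E'[\partial_kf+(\Gamma^\top g)_k]$.

Changing the field on one spin from $\ell$ to $\ell'$ has a likelihood ratio with second moment

$$1+\frac{\sinh^2(\ell'-\ell)}{\cosh^2\ell'}\le e^{(\ell'-\ell)^2}.$$

The likelihood ratio of $\mathbb E'$ to $\mathbb E[\,\cdot\,|s_{\le k}]$ therefore has second moment at most $\exp(4\sum_jW_{jk}^2)\le e^{4\eta^2}$. Apply Cauchy–Schwarz to the formula for $g_k$, average, and sum over $k$:

$$(\mathbb E|g|^2)^{1/2}\le e^{2\eta^2}\Big[(\mathbb E|\partial f|^2)^{1/2}+(\eta+\eta^2)(\mathbb E|g|^2)^{1/2}\Big].$$

For $\eta\le1/4$ this implies $\mathbb E|g|^2\le4\,\mathbb E|\partial f|^2$. ∎

In particular $\mathrm{Cov}_q(s)\preceq4I$. If $b=0$, then $q$ is invariant under $s\to-s$. Applying (A3) to $(a\cdot s)^2$, whose derivatives are $2a_k(a\cdot s-a_ks_k)$, then gives

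$$\mathbb E(a\cdot s)^2\le4|a|^2,\qquad \mathbb E(a\cdot s)^4\le80|a|^4 . \tag{A4}$$

For a diagonal matrix $D$, define

$$M_D(W)=(W+W^\top-W^\top DW)^\circ .$$

**Lemma 2.** *Let $W\in\mathcal W$, $m=\mathbb E_qs$, and $D=\mathrm{diag}(1-m_j^2)$. Then*

$$\mathbb E_q\|\partial^2\ln q-M_D(W)\|_2^2\le C\|W\|_6^6 .$$

*If $b=0$, then $D=I$ and the right side can be replaced by $C\|W\|_8^8$.*

*Proof.* Put $a_j=\sum_kW_{jk}^2$ and $c_k=\sum_jW_{jk}^2$. We have $\ln q=s\cdot\ell-\sum_j\ln(2\cosh\ell_j)$. For $k\ne l$,

$$\partial_k\partial_l\ln\cosh\ell_j=\frac{W_{jk}W_{jl}}4\int_{-1}^1\!\int_{-1}^1\mathrm{sech}^2\big[\ell_j+(x-s_k)W_{jk}+(y-s_l)W_{jl}\big]\,dx\,dy .$$

Since $|(\mathrm{sech}^2)'(z)|\le\min(1,2|z|)$, the integrand differs from $1-\mu_j^2$ by at most $2w_j(|W_{jk}|+|W_{jl}|)$, where $w_j=\min(1,2|\ell_j|+8\sqrt{a_j})$. With $\delta_j=m_j^2-\mu_j^2$, it follows that

$$\partial^2\ln q-M_D(W)=-\big(W^\top\mathrm{diag}(\delta)W\big)^\circ+Y,$$

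$$|Y_{kl}|\le2\sum_jw_j\big(W_{jk}^2|W_{jl}|+|W_{jk}|W_{jl}^2\big).$$

Set $\sigma=1$ for the first assertion and $\sigma=2$ for the second. In both cases

$$\mathbb E\delta_j^2+a_j\mathbb Ew_j^2\le Ca_j^\sigma . \tag{A5}$$

For $\sigma=1$, use $w_j\le1$, $|\delta_j|\le2|\mu_j-\mathbb E\mu_j|$, and (A3). For $\sigma=2$, use $|\delta_j|\le\ell_j^2$ and (A4).

Let $P=WW^\top$, so that $a_j=P_{jj}$. By $2\delta_j\delta_{j'}\le\delta_j^2+\delta_{j'}^2$,

$$\mathbb E\|W^\top\mathrm{diag}(\delta)W\|_2^2=\sum_{jj'}P_{jj'}^2\,\mathbb E\delta_j\delta_{j'}\le C\sum_j(P_{jj})^\sigma(P^2)_{jj}\le C\,\mathrm{Tr}P^{\sigma+2}.$$

The last step is Jensen's inequality for the spectral measure of $P$ at coordinate $j$.

For $Y$, apply Cauchy–Schwarz in $j$, then (A5) and $c_ka_j^\sigma\le c_k^{\sigma+1}+a_j^{\sigma+1}$:

$$\mathbb E\|Y\|_2^2\le16\sum_{jk}c_kW_{jk}^2a_j\mathbb Ew_j^2\le C\Big(\sum_kc_k^{\sigma+2}+\sum_ja_j^{\sigma+2}\Big)\le C\,\mathrm{Tr}P^{\sigma+2}.$$

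Finally, $\mathrm{Tr}P^{\sigma+2}=\|W\|_{2\sigma+4}^{2\sigma+4}$. ∎

## Appendix B: Construction of the weights

Triangular truncation can increase the operator norm by a factor of order $\ln N$. The natural weights may therefore lie outside $\mathcal W$ even when the couplings are small. We repair this by clipping singular values while keeping the matrix triangular. The device is an elementary version of the factorization idea in Pisier's interpolation theory for triangular matrices [16].

**Lemma 3.** *Let $A$ be symmetric with zero diagonal, let $0\preceq D\preceq I$ be diagonal, and let $\alpha\in\{6,8\}$. There is $W\in\mathcal W$ with*

$$\|W\|_\alpha\le2\kappa\|A\|_\alpha,\qquad\|M_D(W)-A\|_2^2\le2\eta^{2-\alpha}(2\kappa\|A\|_\alpha)^\alpha .$$

*Proof.* Let $X$ be strictly lower triangular, with singular values $x_j$. Define $S=\max(I,X^\top X/\eta^2)$ by functional calculus. Factor $S=G^\top G$, with $G$ lower triangular and positive on the diagonal. Since $S\succeq I$, we have $\|G^{-1}\|_\infty\le1$, and hence $G_{jj}\ge1$. Therefore

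$$\|G-I\|_2^2=\mathrm{Tr}S-2\,\mathrm{Tr}G+N\le\mathrm{Tr}S-N .$$

The matrix $X'=XG^{-1}$ is strictly lower triangular. Its singular values are $\min(x_j,\eta)$, because $X'X'^\top=XS^{-1}X^\top$. Also $X-X'=X'(G-I)$. Thus $X'\in\mathcal W$, $\|X'\|_\alpha\le\|X\|_\alpha$, and

$$\|X-X'\|_2^2\le\sum_j(x_j^2-\eta^2)_+\le\eta^{2-\alpha}\|X\|_\alpha^\alpha . \tag{B1}$$

Now let

$$\mathcal K=\{W\in\mathcal W:\|W\|_\alpha\le2\kappa\|A\|_\alpha\},\qquad \mathcal T(W)=\Delta(A+W^\top DW).$$

The set $\mathcal K$ is closed and convex. On it, $\mathcal T$ is $2\eta$-Lipschitz in Frobenius norm. So $\Pi_{\mathcal K}\circ\mathcal T$ is a contraction, and it has a fixed point $W$. By (A1),

$$\|\mathcal T(W)\|_\alpha\le\kappa(1+2\kappa\eta)\|A\|_\alpha\le2\kappa\|A\|_\alpha .$$

The clipped version of $\mathcal T(W)$ thus lies in $\mathcal K$. Since $W$ is the point of $\mathcal K$ nearest to $\mathcal T(W)$, Eq. (B1) gives $\|W-\mathcal T(W)\|_2^2\le\eta^{2-\alpha}(2\kappa\|A\|_\alpha)^\alpha$. To conclude, note that $M_D(W)-A$ is the sum of $W-\mathcal T(W)$ and its transpose. ∎

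## Appendix C: Variational free energy at all temperatures

We prove Theorem 1, taking $\eta=1/(4\kappa)$. As in Ref. [14], split the spectrum. Write $J=A+B$, where $A$ contains the eigenvalues with $|\lambda_k|\le1/4$.

For a distribution $\rho$ with entropy $H(\rho)$, put $\Phi(\rho)=\frac12\mathbb E_\rho s^\top As+H(\rho)$. If $\rho$ has mean $m$, define

$$\Psi(\rho)=\Phi(\rho)+h\cdot m+\tfrac12m^\top Bm .$$

Then

$$\ln Z-D_{\rm KL}(\rho\|p)=\Psi(\rho)+\tfrac12\mathrm{Tr}(B\,\mathrm{Cov}\rho). \tag{C1}$$

*Step 1: a network is nearly optimal at fixed magnetization.* Let $\rho$ have mean $m\in(-1,1)^N$. Apply Lemma 3 to $A^\circ$, with $\alpha=6$ and $D=\mathrm{diag}(1-m_j^2)$. Note that $\|A^\circ\|_6\le2\|A\|_6$.

Choose $b_1,b_2,\dots$ in turn so that $\mathbb E_qs_j=m_j$. This is possible because the law of $s_{<j}$ does not involve $b_j$, and $\mathbb E\tanh[b_j+(Ws)_j]$ increases continuously from $-1$ to $1$.

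Let $u=\mathbb E_q[\partial\ln q-A^\circ s]$ and $\nu\propto e^{s^\top As/2+u\cdot s}$. Every component of $\partial\ln(q/\nu)$ then has mean zero under $q$. By (A2), (A3), and Lemmas 2 and 3,

$$D_{\rm KL}(q\|\nu)\le C\,\mathbb E_q\|\partial^2\ln q-A^\circ\|_2^2\le C\|A\|_6^6 .$$

This combination of a log-Sobolev and a Poincaré inequality follows the treatment of product approximations to log-concave measures in Ref. [17]. Since $q$ and $\rho$ have the same mean,

$$\Psi(\rho)-\Psi(q)=D_{\rm KL}(q\|\nu)-D_{\rm KL}(\rho\|\nu)\le C\|A\|_6^6 . \tag{C2}$$

*Step 2: choice of the magnetization.* We use Eldan's decomposition [3], in the Gaussian-channel form of Ref. [18]. Let $e_1,\dots,e_r$ be orthonormal eigenvectors for the eigenvalues $\lambda_a>1/4$. Draw $s\sim p$ and observe

$$y_a=\sqrt{\lambda_a}\,e_a\cdot s+z_a,$$

where the $z_a$ are independent standard Gaussians. Let $\rho_y$ be the conditional law of $s$, with $\rho_y=p$ if $r=0$. It has full support, so its mean lies in $(-1,1)^N$.

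The variances $v_a=\mathrm{Var}_p(e_a\cdot s)$ sum to at most $N$. The Gaussian entropy bound, the inequality $1+\lambda v\le e^\lambda(1+v)$, and concavity bound the mutual information:

$$I(s;y)\le\frac12\sum_a\ln(1+\lambda_av_a)\le\frac12\|B\|_1+\frac r2\ln\Big(1+\frac Nr\Big).$$

The conditional mean estimates $\sqrt{\lambda_a}\,e_a\cdot s$ at least as well in mean square as $y_a$ does. Negative eigenvalues of $B$ contribute nonpositive terms. Hence $\mathbb E_y\mathrm{Tr}(B\,\mathrm{Cov}\rho_y)\le r$.

Average (C1) over $\rho_y$, and use $\mathbb E_yD_{\rm KL}(\rho_y\|p)=I(s;y)$. For some $y$ we obtain

$$\Psi(\rho_y)\ge\ln Z-I(s;y)-r/2 .$$

Take the network of Step 1 for this $\rho_y$. Equations (C1) and (C2), together with $\mathrm{Cov}\,q\preceq4I$, give

$$D_{\rm KL}(q\|p)\le I(s;y)+r/2+C\|A\|_6^6+2\|B\|_1 .$$

This proves (4), because $r\le4\|B\|_1$ and $|\lambda|\le4^5\min(\lambda^6,|\lambda|)$ for $|\lambda|>1/4$.

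*Step 3: removal of the biases.* If $h=0$, condition on $s_1=1$. This gives an Ising model on $N-1$ spins whose coupling matrix is a principal submatrix of $J$. By interlacing, the right side of (4) does not increase.

Let $q'$ be the network just constructed for that model, and set $q(s)=\frac12q'(s_1s_2,\dots,s_1s_N)$. By spin-flip symmetry, $q$ has the same gap as $q'$. It has the form (3) without biases, since the biases of $q'$ become the weights $W_{j1}$. ∎

## Appendix D: Gradient estimator and convergence of training

We prove Theorem 2. Constants are independent of $\eta$ until it is fixed below. Let $W_*$ come from Lemma 3 with $A=J$, $D=I$, and $\alpha=8$. For $W\in\mathcal W$, put

$$V=W-W_*,\qquad v=\|V\|_2,\qquad\tau=\eta^{-3}\|J\|_8^4,\qquad \mathcal L(W)=D_{\rm KL}(q_W\|p).$$

All moments in Steps 1 and 2 are taken under $q_W$.

*Step 1: the reward is close to $Q(s)=s^\top Vs$.* We have

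$$\partial^2(R-Q)=[\partial^2\ln q_W-M_I(W)]-(W^\top W-W_*^\top W_*)^\circ+[M_I(W_*)-J].$$

The second and third terms have Frobenius norms at most $2\eta v$ and $C\tau$. By Lemma 2, the first has root mean square Frobenius norm at most

$$C\|W\|_8^4\le C(\|W_*\|_8^4+\|V\|_8^4)\le C(\tau+\eta^3v),$$

where we used $\|V\|_8^8\le(2\eta)^6v^2$.

Both $R$ and $Q$ are even in $s$, so their first derivatives have mean zero. Two applications of (A3) give

$$\mathrm{Var}(R-Q)\le C(\tau+\eta v)^2 . \tag{D1}$$

Since $\partial^2Q=V+V^\top$, the same argument and (A2) give

$$\mathrm{Var}R+\mathcal L(W)\le C\,\mathbb E|\partial R|^2\le C(\tau^2+v^2). \tag{D2}$$

*Step 2: the score is also close to $Q$.* Put $x=Vs$. The derivative of $\ln q_W$ in the direction $V$ is $\mathcal S=\xi\cdot x$. Thus $\mathbb E\mathcal S=0$ and $Q=\mathcal S+\mu\cdot x$. The discrete product rule gives

$$\partial_k(\mu\cdot x)=(V^\top\mu)_k+(\Gamma^\top x)_k-2s_k\sum_j\Gamma_{jk}V_{jk}.$$

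Since $\mu$ is odd and $\|\Gamma\|_\infty\le2\eta$, Lemma 1 gives $\mathbb E(a\cdot\mu)^2\le16\eta^2|a|^2$ for every vector $a$. Also $\mathbb E|x|^2\le4v^2$ and $|\Gamma_{jk}|\le|W_{jk}|$. Each of the three vectors on the right therefore has mean square norm at most $16\eta^2v^2$. By (A3),

$$\mathrm{Var}(Q-\mathcal S)\le C\eta^2v^2 . \tag{D3}$$

Next, $\mathbb E\mathcal S^2=\sum_j\mathbb E(1-\mu_j^2)x_j^2$. Let $a$ be row $j$ of $V$, so that $x_j=a\cdot\xi+a\cdot\mu$. Orthogonality of the $\xi_k$ gives $\mathbb E(a\cdot\xi)^2\ge(1-4\eta^2)|a|^2$. Hence $\mathbb Ex_j^2\ge(1-C\eta)|a|^2$. By (A4), $\mathbb E\mu_j^2x_j^2\le80\eta^2|a|^2$. Summing over $j$,

$$(1-C\eta)v^2\le\mathbb E\mathcal S^2\le4v^2 . \tag{D4}$$

*Step 3: descent.* The policy-gradient identity reads $\langle\nabla\mathcal L,V\rangle=\mathrm{Cov}(\mathcal S,R)$. Write $R=\mathcal S+(Q-\mathcal S)+(R-Q)$. By (D1), (D3), and (D4),

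$$\langle\nabla\mathcal L,V\rangle\ge(1-C\eta)v^2-C\tau v .$$

Now fix $\eta$ so small that $C\eta\le1/4$ here. Then

$$\langle\nabla\mathcal L,V\rangle\ge\tfrac12v^2-C\tau^2 . \tag{D5}$$

At a constrained stationary point the left side is nonpositive. There $v\le C\tau$, and (D2) gives $\mathcal L\le C\tau^2$. This is the last assertion of the theorem.

*Step 4: sampling noise.* The estimator $\hat g$ is unbiased, because $\mathbb E\nabla_W\ln q_W=0$ and $\tilde s^a$ is independent of $s^a$. The score has entries $\xi_js_k$ for $k<j$, so $\|\nabla_W\ln q_W\|_2^2\le2N^2$. The upper bound in (D4) holds for every direction, so $\|\nabla\mathcal L\|_2^2\le4\,\mathrm{Var}R$. Therefore

$$\mathbb E\|\hat g\|_2^2\le4(1+N^2/n)\,\mathrm{Var}R\le C(1+N^2/n)(\tau^2+v^2).$$

Projection onto $\mathcal W$ does not increase the distance to $W_*$. Also $\gamma(1+N^2/n)=c$. For small enough $c$, Eq. (D5) gives

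$$\mathbb E[v_{T+1}^2\,|\,W_T]\le(1-\gamma)v_T^2+C\gamma\tau^2+Cc\gamma(\tau^2+v_T^2)\le(1-\gamma/2)v_T^2+C\gamma\tau^2 .$$

Since $v_0^2\le4\eta^2N\le N$, we obtain $\mathbb Ev_T^2\le Ne^{-\gamma T/2}+C\tau^2$. Inserting this into (D2) proves (7). ∎

## Appendix E: Lower bounds for one-layer networks

We prove Theorem 3. Each clique has $k+2$ spins and uniform field $h$, with $(k,h)=(2,1)$ or $(3,0)$. The trace $\mathrm{Tr}J^{2k+2}$ is a constant times $n\epsilon^{2k+2}$.

*Step 1: a nonlinear conditional.* Fix any order. In clique $a$, let $i_a$ be the next-to-last site. Let $S_a$ and $\chi_a$ be the sum and the product of the $k$ earlier spins of that clique. Summing out the last spin shows that $p(s_{i_a}|s_{<i_a})\propto e^{s_{i_a}f_a}$, with

$$f_a=h+\epsilon S_a+\mathrm{artanh}\big[\tanh\epsilon\,\tanh(h+\epsilon S_a)\big].$$

The multilinear expansion of $f_a$ is an affine function plus $\omega\chi_a$. For $k=3$ this uses that $f_a$ is odd. Taking the discrete derivative in all $k$ spins gives

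$$\omega=\epsilon^{k+1}\big[\tanh^{(k)}(h)+O(\epsilon)\big].$$

Neither $\tanh''(1)$ nor $\tanh'''(0)$ vanishes, so $c\epsilon^{k+1}\le|\omega|\le1$ for small $\epsilon$.

For any network we can thus write $\ell_{i_a}-f_a=\omega(u_a-\chi_a)$, with $u_a$ affine in $s$. Call clique $a$ *bad* at $s$ if $|u_a-\chi_a|\ge1$, and let $n_{\rm bad}(s)$ count the bad cliques. Since $|f_a|\le2$, the chain rule and Pinsker's inequality give

$$D_{\rm KL}(q\|p)\ge\frac12\sum_a\mathbb E_q(\tanh\ell_{i_a}-\tanh f_a)^2\ge c\,\omega^2\,\mathbb E_qn_{\rm bad}. \tag{E1}$$

*Step 2: configurations with few bad cliques are rare.* Let $p_0$ be the product distribution at $\epsilon=0$. Let $x_a,y_a$ be the first two spins of clique $a$, and condition on all other spins $z$. Then $\chi_a=\pm x_ay_a$.

Draw $(x,y)$ and $(x',y')$ independently from $p_0$. The events $\{x_a\ne x'_a,\ y_a\ne y'_a\}$ are independent, and each has the same probability $\theta>0$, which depends only on $h$. Define $\mathcal G=\{s:n_{\rm bad}(s)\le\theta n/9\}$.

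By Cauchy–Schwarz applied twice, the four corners $(x,y)$, $(x',y)$, $(x,y')$, $(x',y')$ all lie in $\mathcal G$ with probability at least $p_0(\mathcal G|z)^4$.

The mixed difference of $u_a$ over these corners vanishes. That of $\chi_a$ has modulus 4 whenever $x_a\ne x'_a$ and $y_a\ne y'_a$, so every such clique is bad at some corner. If all four corners lie in $\mathcal G$, there are at most $4\theta n/9$ such cliques. By Chernoff's bound this has probability at most $e^{-\theta n/8}$. Hence $p_0(\mathcal G)\le e^{-\theta n/32}$.

There are at most $10n$ edges, so $p/p_0\le e^{20\epsilon n}$. For small $\epsilon$ it follows that $p(\mathcal G)\le e^{-\theta n/64}$.

*Step 3: conclusion.* If $q(\mathcal G)\ge1/2$, data processing gives $D_{\rm KL}(q\|p)\ge\theta n/128-\ln2$. Otherwise $\mathbb E_qn_{\rm bad}\ge\theta n/18$, and (E1) applies. For $n\ge C$, both cases give $D_{\rm KL}(q\|p)\ge cn\epsilon^{2k+2}$. ∎

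## References

[1] A. Basak and S. Mukherjee, Probab. Theory Relat. Fields **168**, 557 (2017).

[2] V. Jain, F. Koehler, and A. Risteski, arXiv:1808.07226.

[3] R. Eldan, arXiv:1811.11530.

[4] F. Augeri, arXiv:1903.08021.

[5] D. Wu, L. Wang, and P. Zhang, Phys. Rev. Lett. **122**, 080602 (2019).

[6] S. Ciarella, J. Trinquier, M. Weigt, and F. Zamponi, arXiv:2210.11145.

[7] L. M. Del Bono, F. Ricci-Tersenghi, and F. Zamponi, arXiv:2505.22598.

[8] I. Biazzo, arXiv:2302.08347; I. Biazzo, D. Wu, and G. Carleo, arXiv:2402.16579.

[9] P. Białas, P. Korcyl, T. Stebel, and D. Zapolski, arXiv:2605.16020.

[10] Y. Khoo and J. Pan, arXiv:2612.05267.

[11] R. J. Williams, Mach. Learn. **8**, 229 (1992).

[12] R. Eldan, F. Koehler, and O. Zeitouni, Probab. Theory Relat. Fields **182**, 1035 (2022).

[13] N. Anari, V. Jain, F. Koehler, H. T. Pham, and T.-D. Vuong, *Entropic Independence I*, arXiv:2106.04105.

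[14] F. Koehler, H. Lee, and A. Risteski, arXiv:2202.08907.

[15] I. C. Gohberg and M. G. Krein, *Theory and Applications of Volterra Operators in Hilbert Space* (AMS, 1970), Chap. III.

[16] G. Pisier, Pacific J. Math. **155**, 341 (1992).

[17] D. Lacker, S. Mukherjee, and L. C. Yeung, arXiv:2206.01260.

[18] A. El Alaoui and A. Montanari, *An information-theoretic view of stochastic localization*, IEEE Trans. Inf. Theory **68**, 7423 (2022).
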